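\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Capacitance spectroscopy in large quantum dots: Melted ground states and vanishing tunneling rates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The beginning of the $\nu=2\to\nu=1$ transition of a parabolic quantum dot is studied analytically for a large number $N$ of electrons with Coulomb interaction in the lowest Landau level. We prove that the exact ground states minimize a quantum Korteweg--de Vries Hamiltonian, up to vanishing errors, through a number of spin flips that grows as a power of $N$. From the second on, each of these flips passes through correlated states. The spectral weight that controls tunneling takes the values $1$, $1/8$ and $0$ at the onset. Near the flip at spin $s\gg\ln N$ it is $O(s^{-3/2})$ on asymptotically at least two thirds of the field range, where compact states would give $1$.
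\end{abstract}

\maketitle

Single electron capacitance spectroscopy \cite{ashoori} records two numbers for each electron that enters a quantum dot. The position of a peak gives $\mu(N)=E_0(N)-E_0(N-1)$, a difference of ground state (GS) energies, and its height reflects the tunneling rate. The peaks of large dots fade between the filling factors $\nu=2$ and $\nu=1$, where the magnetic field flips the spins one at a time. Palacios, Mart\'{\i}n-Moreno, Chiappe, Louis and Tejedor \cite{pal} attributed this to the spectral weight $\Delta(N)$ that connects the two GS's. By diagonalization for $N\le5$ they found that the GS ``melts'' between successive compact states and that $\Delta(N)$ drops there. For larger $N$ they used the Hartree--Fock approximation, which misses the effect.

Later work has clarified the few-electron case. Wensauer {\it et al.} \cite{wens} obtained the energies of the first compact states, and Korkusinski {\it et al.} \cite{kork} identified spin-depolarized states at the second flip, in theory and in experiment. For extended edges, the polarization at $\nu=2$ \cite{dgh} and spin textures \cite{kkls} have been studied by mean-field methods and by diagonalization \cite{zy}. The closest analytic work concerns another system. Xiao, Jaiswal, Starykh and Balents \cite{xiao} argued from symmetry that the ferromagnetic transition of a chiral spin chain is governed by the quantum Korteweg--de Vries (KdV) charge \cite{blz} of the $SU(2)_1$ theory. They computed its low levels and the magnon mass of the ordered chain. We know of no controlled result for the melted GS's of a large dot or for their spectral weight. Our aim is i) to derive the KdV Hamiltonian from the Coulomb interaction, with control of all angular momenta, ii) to prove that melting recurs flip after flip, and iii) to calculate or bound $\Delta(N)$.

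We keep the orbitals $z^me^{-|z|^2/2}/\sqrt{\pi m!}$ of Landau index $0$, with both spins. Lengths are in units of $\lambda=(\hbar/m^*\Omega)^{1/2}$, with $\Omega^2=\omega_0^2+\omega_c^2/4$, and energies in units of $e^2/\epsilon\lambda$. Apart from the zero-point energy, the Hamiltonian is the projection of
\begin{equation}
H=\gamma M+\sum_{i<j}\frac1{|z_i-z_j|},
\end{equation}
where $M$ is the total angular momentum and $\gamma=\hbar(\Omega-\omega_c/2)\epsilon\lambda/e^2$ decreases with the field. As in Ref.~\cite{pal}, the Zeeman term is infinitesimal, so GS's are taken with definite $M$ and $S$ and with $S_z=S$.

Put $K=N/2$, label the orbitals by $r=m-K+\frac12$, and write $M=K(K-1)+\ell$. The {\it compact} state of spin $S$ has $K\pm S$ electrons of each spin in the innermost orbitals, and $\ell=S^2$. It is the only state with these values of $\ell$ and $S_z$, hence an exact eigenstate. The one with the smallest spin, $S_0=0$ or $\frac12$, is the $\nu=2$ droplet, whose energy we call $E^c_N$. Below, $C$ and $c$ denote positive constants independent of $N$ and of the field.

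We use standard bosonization \cite{kac}. For states with $\ell\ll K$ the filled orbitals may be continued to $r=-\infty$. Let
\[
T_{p\rho}=\sum_\sigma c^\dagger_{\rho-p/2,\sigma}c_{\rho+p/2,\sigma},\qquad J_p=\sum_\rho T_{p\rho}.
\]
The charge currents satisfy $[J_p,J_{-p}]=2p$. They commute with the spin currents $J^a_p$, which are defined by inserting half a Pauli matrix and have $J^a_0=S_a$. The Virasoro generators $L_p=\sum_q:\!J^z_{p-q}J^z_q\!:$ have central charge $1$, and
\begin{align}
[J^+_p,J^-_q]&=2J^z_{p+q}+p\,\delta_{p+q,0},& [J^z_p,J^\pm_q]&=\pm J^\pm_{p+q},\nonumber\\
[J^z_p,J^z_q]&=\tfrac12p\,\delta_{p+q,0},& [L_p,J^a_q]&=-qJ^a_{p+q}.\label{alg}
\end{align}
Let $\mathcal F$ be the space annihilated by all $J_p$ with $p>0$. It is the $SU(2)_1$ Hilbert space, with integer or half-integer spins according to the parity of $N$, and $L_0=\ell$ on it. On $\mathcal F$ define
\begin{equation}
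\mathcal H(x)=(L_0-x)^2+Q,\qquad Q=2\sum_{p\ge1}L_{-p}L_p\ge0,
\end{equation}
and let $e(x)$ be the lowest eigenvalue of $\mathcal H(x)$. The operator $L_0^2+Q$ is the KdV charge. The kernel of $Q$ consists of the Virasoro primaries and is spanned by the compact multiplets \cite{segal}. The field enters through
\begin{equation}
x_N=\frac12+\frac{3(\gamma_N-\gamma)}{8g},\qquad g=\frac1{4\pi K^{3/2}},\qquad \gamma_N=2U_1(0,0),\label{x}
\end{equation}
where $U_1$ is the Coulomb integral in Eq.~(\ref{U}). Our first result gives the GS's and the addition spectrum.

{\it (A) Let $N$ be large and $|x_N|\le\Lambda\equiv N^{1/15}$. Every GS is within $O(N^{-2/3})$ in norm of a unit vector $\psi\in\mathcal F$ with the same $\ell$, $S$ and $S_z$, and}
\begin{align}
(\ell-x_N)^2+\langle Q\rangle_\psi&\le e(x_N)+O(N^{-1/11}),\label{A1}\\
E_0(N)&=E^c_N+\tfrac43g\left[e(x_N)-(S_0^2-x_N)^2+O(N^{-1/11})\right],\label{A2}\\
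x_{N-1}-x_N&=\tfrac38\ln N+O(1).\label{A3}
\end{align}

The proof starts by writing the interaction as a sum of nonnegative terms and a one-body term. With $t=|z|^2$, the pair density of the hop $T_{p\rho}$ has the radial weight
\[
w_{p\rho}(t)=t^{K+\rho-1/2}e^{-t}\left[\Gamma\!\left(K+\rho+\tfrac{1-p}2\right)\Gamma\!\left(K+\rho+\tfrac{1+p}2\right)\right]^{-1/2}.
\]
Define, also for real $\rho$ and $\rho'$,
\begin{equation}
U_p(\rho,\rho')=\iint dt\,dt'\,w_{p\rho}(t)\,G_p\,w_{p\rho'}(t'),\qquad
G_p=\int_0^{2\pi}\frac{d\theta}{2\pi}\frac{\cos p\theta}{|\sqrt t-\sqrt{t'}e^{i\theta}|}.\label{U}
\end{equation}
Each kernel $U_p$ is positive semidefinite, because the Coulomb potential is. The angular momentum transfers $p$ and $-p$ contribute equally to the normal-ordered interaction. Moving the lowering hop to the right gives
\begin{equation}
H=\gamma M-\sum_mX_mn_m+\frac12\sum_{r,r'}U_0(r,r')n_rn_{r'}+\sum_{p\ge1}\sum_{\rho,\rho'}U_p(\rho,\rho')T^\dagger_{p\rho}T_{p\rho'},\label{sos}
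\end{equation}
where the occupations $n$ include both spins. The constants $X_m$ come from the reordering and do not depend on $N$.

Near the edge these kernels have a simple form. For $0\le p\le K^{1/4}$ and $|\rho|,|\rho'|\le\sqrt K$,
\begin{equation}
U_p=u_p+u_p'(\rho+\rho')-g(\rho-\rho')^2+O\!\left(K^{-2}\ln^5K\,(1+|\rho|+|\rho'|)^3\right),\label{exp}
\end{equation}
with $\pi\sqrt K\,u_p=\ln[\sqrt K/(1+p)]+O(1)$ and $u'_p=O(g\ln^5K)$.

To see this, put $t=K+\sqrt Ky$ and let $\varphi(y)$ be the standard Gaussian density. By Stirling's formula, $K^{a/2}|\partial_\rho^aw_{p\rho}|\,dt\le Ce^{-|y|}dy$ for $a\le3$, and at $\rho=0$
\[
K^{a/2}\partial_\rho^aw_{p\rho}\,dt=\left[(-\partial_y)^a\varphi+O(K^{-1/2}e^{-|y|})\right]dy .
\]
The singularities of $G_p$ are integrable, so the region where $|y|$ or $|y'|$ exceeds $\ln^2K$ contributes less than any power of $1/K$. Elsewhere we use, with $\varepsilon=|\sqrt t-\sqrt{t'}|/(tt')^{1/4}$,
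\[
\pi(tt')^{1/4}G_p=\int_0^\pi\frac{\cos p\theta\,d\theta}{\sqrt{\varepsilon^2+4\sin^2(\theta/2)}}=\ln\frac8\varepsilon-\sum_{k=1}^p\frac2{2k-1}+O\!\left((1+p)^2\varepsilon^2|\ln\varepsilon|\right).
\]
Thus $G_p$ may be replaced by $(\beta_p-\ln|y-y'|)/\pi\sqrt K$, where $\beta_p=\ln[\sqrt K/(1+p)]+O(1)$, with an integrated error $O(K^{-1}\ln^5K)$. The leading term of the first derivatives of $U_p$ at the origin vanishes by parity. The second derivatives follow from
\[
-\iint\varphi'(y)\varphi'(y')\ln|y-y'|=\iint\varphi''(y)\varphi(y')\ln|y-y'|=\int_0^\infty ke^{-k^2}dk=\tfrac12 .
\]
The third derivatives are $O(K^{-2}\ln K)$ throughout the range, and Taylor's theorem gives (\ref{exp}).

We also need the Hartree force far from the edge. Let $h_k(m)$ be the Hartree energy of the orbital $m$ due to one electron in each of the orbitals $0,\dots,k-1$, and let $F(m,k)=h_k(m-1)-h_k(m)$. That charge is a mixture of uniform disks of density $1/\pi$, whose squared radius $t'$ is gamma distributed with shape $k$. The potential of one disk has $t$-derivative $-\sqrt{t'/t}\,G_1$. An integration by parts then gives
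\begin{equation}
F(m,k)=\sqrt{k/m}\;U_1(m-K,k-K)=\left\langle t'^{-1/2}f(t/t')\right\rangle,\label{F}
\end{equation}
where $t$ is an independent gamma variable of shape $m+1$. Here $f(v)=\frac12\,{}_2F_1(\frac12,\frac32;2;v)$ for $v<1$, and $f(v)=v^{-3/2}f(1/v)$ for $v>1$. Equation (\ref{F}) extends $F$ to real arguments, and $\gamma_N=2F(K,K)$. By (\ref{exp}), with the same remainder,
\begin{equation}
F(K+\rho,K+\rho')\simeq u_1+a_1\rho+a_2\rho'-g(\rho-\rho')^2,\qquad a_1,a_2=O(g\ln^5K).\label{Fexp}
\end{equation}

For any constant $F_*$, the difference $F(m,k)-F_*$ is a positive multiple of
\[
\int_0^\infty\Big(\frac v{1+v}\Big)^m(1+v)^{-k-1/2}\,[f(v)-f_*]\,dv,
\]
with $f_*$ independent of $m$. Since $f$ increases up to $v=1$ and then decreases, the integrand changes sign at most twice. A Laplace transform has no more real zeros than its integrand has sign changes \cite{ps}, so there are at most two zeros in $m$. Take $k=K\pm S_0$ and $F_*=u_1-\frac12gK^{2/3}$. Then (\ref{Fexp}) places two zeros in $|m-K|<K^{1/3}$, and therefore
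\begin{equation}
F(m,K\pm S_0)<u_1-\tfrac12gK^{2/3}\qquad\text{for all }|m-K|\ge K^{1/3}.\label{far}
\end{equation}

The shift (\ref{A3}) also follows from (\ref{F}). The function averaged there is homogeneous of degree $-\frac12$. Rescaling $t$ and $t'$ together gives
\[
(m+1)[F(m+1,k)-F(m,k)]+k[F(m,k+1)-F(m,k)]=-\tfrac12F(m,k).
\]
At $m=k=K$ this reads $a_1+a_2=-u_1/2K+O(g)$. Hence $\gamma_{N-1}-\gamma_N=g[\ln K+O(1)]$, which proves (\ref{A3}).

Translation invariance fixes the differences of $X_m$. Fill the orbitals $0,\dots,m-1$ with spin-up electrons and move the last electron to the orbital $m=K+\rho$. This is a center-of-mass excitation, so the interaction energy is unchanged. In (\ref{sos}) the Hartree change $-F(m,m)$ cancels the $p=1$ term $U_1(\rho,\rho)$. With $\rho_\pm=\rho\pm\frac12$, what remains is
\begin{equation}
X_m-X_{m-1}=\tfrac12U_0(\rho_+,\rho_+)+\tfrac12U_0(\rho_-,\rho_-)-U_0(\rho_+,\rho_-).\label{X}
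\end{equation}
This equals $g$ up to the remainder in (\ref{exp}). Choosing $K=m$ shows that it is $O(m^{-3/2})$ for every $m$.

We can now exclude large angular momenta. Let $\delta n_r$ be the occupation minus its value in the $\nu=2$ droplet, and let $W_a=\sum_rr^a\delta n_r$. Then $W_0=0$, $W_1=\ell-S_0^2$ and $0\le r\,\delta n_r\le2|r|$. All $T_{p\rho}$ with $p\ge1$ annihilate the droplet, so
\begin{equation}
H-E^c_N=\sum_r\xi_r\delta n_r+\frac12\sum U_0\,\delta n_r\delta n_{r'}+\sum_{p\ge1}\sum U_p\,T^\dagger_{p\rho}T_{p\rho'}\ \ge\ \sum_r\xi_r\delta n_r,\label{low}
\end{equation}
with $\xi_r=\gamma m+h_{K+S_0}(m)+h_{K-S_0}(m)-X_m$. We subtract a constant so that $\xi_0=0$ for odd $N$ and $\xi_{1/2}+\xi_{-1/2}=0$ for even $N$. By (\ref{Fexp}) and (\ref{X}), again with the remainder of (\ref{exp}),
\begin{equation}
\xi_{\rho+1/2}-\xi_{\rho-1/2}\simeq\gamma-\gamma_N-2a_1\rho+g(2\rho^2+2S_0^2-1).\label{xi}
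\end{equation}
For $|\rho|\le K^{1/3}$ this increment is at least $g(\rho^2-C\Lambda)$. Farther out, (\ref{far}) bounds it below by $g(K^{2/3}-C\Lambda)-(X_m-X_{m-1})$. The increments of $X$ between the edge and $r$ add up to $O(|r|/K)$, which is negligible against $gK^{2/3}|r|$. Thus
\[
\xi_r/r\ge g\left[c\min(r^2,K^{2/3})-C\Lambda\right]\qquad(r\ne0).
\]
The right side exceeds $g\Lambda$ unless $|r|\le C\sqrt\Lambda$, so (\ref{low}) gives $H-E^c_N\ge g\Lambda(W_1-C\Lambda)$. Every GS therefore has $W_1\le C\Lambda$.

In that subspace only $p,|\rho|,|r|\le C\Lambda$ contribute. Inserting (\ref{exp}) and (\ref{xi}) in (\ref{low}) gives $H-E^c_N=H_c+H_1+R$, where $H_c=\sum_{p\ge1}u_pJ_p^\dagger J_p$ and
\begin{align*}
H_1={}&\left[\gamma-\gamma_N+(2S_0^2-\tfrac76)g\right]W_1-a_1W_2+\tfrac23gW_3+gW_1^2\\
&+\sum_{p\ge1}\left(2g\,\mathcal L_p^\dagger\mathcal L_p+J_p^\dagger Y_p+Y_p^\dagger J_p\right).
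\end{align*}
Here $\mathcal L_p=\sum_\rho\rho\,T_{p\rho}$ and $Y_p=\sum_\rho(u'_p\rho-g\rho^2)T_{p\rho}$. There are $O(\Lambda^3)$ terms and $\|T_{p\rho}\|\le2$, so $\|H_1\|\le Cg\Lambda^5$ and $\|R\|\le CK^{-2}\Lambda^6\ln^5K=O(gN^{-1/11})$.

Let $\Pi$ project on $\mathcal F$. Then $H_c\Pi=0$ and $H_c\ge cK^{-1/2}(1-\Pi)$. The eigenvalue equation for a GS $\Phi$ gives $\|H_c\Phi\|\le Cg\Lambda^5$, whence
\[
\|(1-\Pi)\Phi\|\le C\Lambda^5/K=O(N^{-2/3}).
\]
Set $\psi=\Pi\Phi/\|\Pi\Phi\|$. Replacing $\Phi$ by $\psi$ changes $\langle H_1\rangle$ by $O(gN^{-1/3})$.

It remains to evaluate $\Pi H_1\Pi$. The terms with $Y_p$ drop out, and $\mathcal L_p\Pi=L_p\Pi$. For the $W_a$ we use the boson form of the occupations \cite{kac},
\[
\sum_re^{\tau r}n_{r\sigma}=\frac1{2\sinh(\tau/2)}\oint:\!\exp\int_{-\tau/2}^{\tau/2}j_\sigma(\theta+i\tau')\,d\tau'\!:\,.
\]
Here $\oint$ is the average over $\theta$, and $j_\sigma(\theta)=\sum_p(\frac12J_p\pm J^z_p)e^{ip\theta}$ with $J_0=0$. Expanding in $\tau$, each spin contributes to $W_1$, $W_2$ and $W_3$, up to constants, the normal-ordered averages of
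\[
\tfrac12j^2,\qquad\tfrac13j^3-\tfrac1{12}j,\qquad\tfrac14\left[j^4+(\partial_\theta j)^2\right]-\tfrac18j^2 .
\]
Projection replaces $j_\sigma$ by $\pm J^z(\theta)$. Moreover $L_0^2+Q=\oint:\!(J^z)^4+(\partial_\theta J^z)^2\!:$, since the single contractions on the left add up to $2\sum_{p\ge1}p^2J^z_{-p}J^z_p$. Hence $\Pi W_2\Pi=0$ and $\Pi W_3\Pi=\frac12(L_0^2+Q)-\frac14L_0+\text{const}$, and
\[
\Pi H_1\Pi=\tfrac43g\,(L_0^2+Q-L_0)+(\gamma-\gamma_N)L_0+\text{const}=\tfrac43g\left[\mathcal H(x_N)-(S_0^2-x_N)^2\right].
\]
The constant is fixed by the $\nu=2$ droplet. Dropping $H_c\ge0$ bounds $E_0(N)$ below in terms of $\langle\mathcal H\rangle_\psi$. A minimizer of $\mathcal H(x_N)$ has $W_1\le C\Lambda$ and serves as a trial state for the upper bound. This proves (\ref{A1}) and (\ref{A2}), and completes (A).

We turn to the phase diagram. Its first part follows from the lowest levels of $Q$ (compare Ref.~\cite{xiao}). Write $|S\rangle$ for a compact state. For even $N$, the levels $\ell=0$ and $1$ of $\mathcal F$ are compact. At $\ell=2$ the singlet $L_{-2}|0\rangle$ has $Q=1$ and the triplet $L_{-1}|1\rangle$ has $Q=4$. At $\ell=3$ the singlet has $Q=12$. On the triplets $L_{-2}|1\rangle$ and $L_{-1}^2|1\rangle$ the matrix of $Q$ is $\left(\begin{smallmatrix}9&12\\6&12\end{smallmatrix}\right)$, with lowest eigenvalue $(21-3\sqrt{33})/2>25/16$. For $x<9/2$, all states with $\ell\ge4$ lie at or above $|2\rangle$. Comparing energies, the GS of $\mathcal H(x)$ is
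\begin{equation}
|0\rangle\ \ (x<\tfrac12),\quad|1\rangle\ \ (\tfrac12<x<2),\quad\sqrt2L_{-2}|0\rangle\ \ (2<x<\tfrac{11}4),\quad|2\rangle\ \ (\tfrac{11}4<x<\tfrac92).\label{seq}
\end{equation}
The third state is the large-$N$ form of the depolarized state of Refs.~\cite{pal,kork}. For odd $N$, the only doublet at $\ell=\frac54$ has $Q=1$. The GS is then $|\frac12\rangle$ for $x<\frac54$ and $|\frac32\rangle$ for $\frac54<x<\frac{11}4$. In general $Q\ge0$ makes $|S\rangle$ the GS for $|x-S^2|<\frac12$.

Consider now the flip from spin $s-\frac12$ to $s+\frac12$. The two compact states cross at $b\equiv x_N-s^2-\frac14=0$, and one period of the field is $|b|\le s$. We call a GS {\it melted} if $(s-\frac12)^2<\ell<(s+\frac12)^2$. The corresponding $\psi$ cannot have sharp occupations $n_r$. If it had, the vectors $T_{p\rho}\psi$ would be orthogonal, $J_p\psi=0$ would make each of them vanish, and $Q\psi$ would be zero.

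{\it (B) For large $N$ and every flip with $\frac32\le s\le\frac12N^{1/30}$, all GS's are melted for $|b|\le cs$. For any $\eta>0$ and $s\ge C_\eta$, they are melted for $|b|\le(\frac13-\eta)s$, which is asymptotically one third of the period.}

By (\ref{A1}) it suffices to find a state of $\mathcal F$ with energy below $(s-|b|)^2$ by a fixed margin. We start from a spin spiral with one turn around the edge, analogous to edge textures \cite{kkls} and to Bloch walls on a ferromagnetic ring \cite{dhar}. The plain spiral only ties with the compact states at $b=0$, so we must correlate it.

Let $\Sigma$ raise $J^z_0$ by $\frac12$ and leave the other modes $J^z_p$ unchanged. It interchanges integer and half-integer spins, and $\Sigma^\dagger L_p\Sigma=L_p+J^z_p+\frac14\delta_{p,0}$. If $\chi$ has $L_0=s^2$ and $S_z=\alpha$, then $\Sigma\chi$ has
\begin{equation}
\ell=s^2+\tfrac14+\alpha,\qquad\langle Q\rangle=2\sum_{p\ge1}\|(L_p+J^z_p)\chi\|^2/\|\chi\|^2.\label{tw}
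\end{equation}
On all such $\chi$ the operator $2\sum_{p\ge1}J^z_{-p}J^z_p=L_0-S_z^2$ equals $s^2-\alpha^2$. The plain spiral is $\chi=v$, the member of the compact multiplet $s$ with $S_z=\alpha$. It has $\langle Q\rangle=s^2-\alpha^2$.

For $p\ge1$ the state $J^z_pv$ has $L_0<s^2$, so its spin is $s-1$. Equation (\ref{alg}) gives $\|J^-_p|s\rangle\|^2=(2s-p)_+$, and the Wigner--Eckart theorem gives
\begin{equation}
\|J^z_pv\|^2=\frac{s^2-\alpha^2}{2s(2s-1)}\,(2s-p)_+ .\label{we}
\end{equation}
Now introduce the $z$ component of a vector operator,
\[
D=\sum_{q\ge1}\frac1q\left(J^+_{-q}J^-_q-J^-_{-q}J^+_q\right).
\]
Its commutator with $L_p$ telescopes:
\[
[L_p,D]=\sum_{q=1}^p\left(J^+_{p-q}J^-_q-J^-_{p-q}J^+_q\right)=2pJ^z_p+[\mathbf S^2,J^z_p].
\]
In the last step the terms $q$ and $p-q$ pair into commutators that total $2(p-1)J^z_p$, and the term $q=p$ equals $[\mathbf S^2,J^z_p]+2J^z_p$. Let $\phi$ be the part of $Dv$ with spin $s-1$. The rest of $Dv$ is a multiple of $v$, so
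\begin{equation}
L_p\phi=2(p-s)J^z_pv .\label{Lphi}
\end{equation}
The lowering component of $D$ sends $|s\rangle$ to $-2\sum_qq^{-1}J^z_{-q}J^-_q|s\rangle$, whose squared norm is
\[
2\sum_{q\ge1}\frac{(2s-q)_+}q+4\sum_{q,q'\ge1}\frac{(2s-q-q')_+}{qq'}=O(s\ln^2s).
\]
With the Wigner--Eckart factor of (\ref{we}) this gives $\|\phi\|^2=O(s\ln^2s)$.

Take $\chi=v+\tau\phi$ in (\ref{tw}). Since $\phi\perp v$, Eqs.~(\ref{we}) and (\ref{Lphi}) give
\[
\frac{d\langle Q\rangle}{d\tau}\Big|_{\tau=0}=8\sum_{p\ge1}(p-s)\|J^z_pv\|^2=-\tfrac43(s-1)(s^2-\alpha^2).
\]
At $b=\tau=0$ the trial energy is $s^2$, the compact value. For $s\ge\frac32$ and $|\alpha|<s$, a small $\tau>0$ lowers it strictly. By continuity in $b$, this proves (B) for each fixed $s$.

For large $s$ choose $\tau=1/2s$, so that $(L_p+J^z_p)\chi=(p/s)J^z_pv+J^z_p\phi/2s$. The triangle inequality, (\ref{we}) and $\|\chi\|\ge1$ give
\[
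\langle Q\rangle\le(s^2-\alpha^2)\left[\sqrt{\frac{2s+1}{3s}}+\frac{\|\phi\|}{2s}\right]^2=\tfrac23(s^2-\alpha^2)+O(s^{3/2}\ln s).
\]
Adding $(\alpha-b)^2$ and taking the allowed $\alpha$ nearest to $3b$, we obtain for $|b|\le s/3$
\begin{equation}
e(x_N)\le(s-|b|)^2-\tfrac13(s-3|b|)^2+O(s^{3/2}\ln s).\label{gain}
\end{equation}
This completes the proof of (B).

We come to the tunneling rates. At low temperature and bias they are proportional to \cite{pal}
\begin{equation}
\Delta(N)=\sum_{m,\sigma}\left|\langle\Phi^{(N)}|c^\dagger_{m\sigma}|\Phi^{(N-1)}\rangle\right|^2 ,
\end{equation}
where $\Phi^{(N)}$ is the $N$-electron GS. We measure the field by $x=x_{N-1}$.

{\it (C1) Fix $x$ and let $N\to\infty$. For odd $N$,}
\[
\Delta(N)=1\ \ (x<2),\qquad\Delta(N)\to\tfrac18\ \ (2<x<\tfrac{11}4),\qquad\Delta(N)=0\ \ (\tfrac{11}4<x<\tfrac92).
\]
{\it For even $N$, $\Delta(N)=1$ for $x<\frac54$ and $\Delta(N)=0$ for $\frac54<x<\frac{11}4$. The values $0$ and $1$ are exact for large enough $N$.}

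{\it (C2) For large $N$ and all $1\le x\le(\frac19\ln N)^2$, $\Delta(N)\le Cx^{-3/4}$.}

{\it (C3) Let $\eta>0$, let $N$ be large, and let $s$ be any integer or half-integer with $C_\eta\ln N\le s\le\frac12N^{1/30}$. Then}
\begin{equation}
\Delta(N)\le C_\eta\,s^{-3/2}\qquad\text{for}\quad|x-s^2|\le(\tfrac13-\eta)s .\label{main}
\end{equation}

Successive values of $s^2$ are $s+\frac14$ apart, so the intervals in (\ref{main}) cover asymptotically a fraction $\frac23-2\eta$ of the field range. If only compact states were allowed, the flips of the two dots would alternate in this range and $\Delta(N)$ would equal $1$ throughout. The suppression (\ref{main}) is thus due entirely to correlations.

All three statements follow from one identity. Let $\psi$ and $\psi'$ be the states given by (A) for $N-1$ and $N$ electrons, at levels $\ell$ and $\ell'$. The conservation laws leave at most one term in $\Delta(N)$, with
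\[
m=\tfrac12(N-1)+j,\qquad j=\ell'-\ell-\tfrac14 .
\]
The field $\sum_mc^\dagger_{m\sigma}z^m$ is the product of a charge vertex operator and the spin vertex operator \cite{kac}
\[
\mathcal V(z)=e^{\pm\sum_{p\ge1}J^z_{-p}z^p/p}\,e^{\mp\sum_{p\ge1}J^z_pz^{-p}/p}\,\Sigma^{\pm1}z^{\pm S_z}.
\]
The charge factor has a matrix element of unit modulus between charge vacua at $z=1$. Hence $\sqrt{\Delta(N)}=|a|+O(N^{-2/3})$, where $\langle\psi'|\mathcal V(z)|\psi\rangle=az^j$.

The field $\mathcal V$ has weight $\frac14$, and $(L_{-1}^2-L_{-2})|\frac12\rangle=0$. It therefore obeys the null-vector equation \cite{bpz}
\[
\partial_z^2\mathcal V=\sum_{p\le-2}z^{-p-2}L_p\mathcal V+\sum_{p\ge-1}z^{-p-2}\mathcal VL_p .
\]
Using $\mathcal VL_{-1}=L_{-1}\mathcal V-\partial_z\mathcal V$ and setting $z=1$, we find
\begin{equation}
(j^2-\ell)\,a=\sum_{p\ge1}\left[\langle L_p\psi'|\mathcal V|\psi\rangle+\langle\psi'|\mathcal V|L_p\psi\rangle\right].\label{null}
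\end{equation}
Between compact states the right side vanishes, and the electron must enter at $j=\pm\sqrt\ell$, the two borders of the polarized ring.

For fixed $x$, Eq.~(\ref{A3}) sends $x_N$ to $-\infty$, so the larger dot is still the $\nu=2$ droplet. The smaller dot follows (\ref{seq}) or its odd counterpart. Its exact GS has the quantum numbers listed there, so it is exactly compact whenever the listed state is. Two compact states give $\Delta(N)=1$ if their spins differ by $\frac12$, and $0$ otherwise. For $\psi=\sqrt2L_{-2}|0\rangle$ and $\psi'=|\frac12\rangle$ we have $j=-2$, $L_1\psi=0$ and $L_2\psi=|0\rangle/\sqrt2$. Then (\ref{null}) gives $2a=1/\sqrt2$, so $a^2=\frac18$. This proves (C1).

In general the Pauli principle bounds the right side of (\ref{null}). Let $A_k$ be the squared norm of the part of $\mathcal V(1)\psi$ at level $\ell'+k$. The charge factor creates $\exp(\sum_{p\ge1}J_{-p}/2p)$, whose part at level $i$ has squared norm $q_i=4^{-i}\binom{2i}i$. Therefore
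\[
\|c^\dagger_{m+k,\sigma}\psi\|^2=\sum_{i\ge0}q_iA_{k-i}.
\]
Sum this over $k\le d$, where $d=\lceil1+|j|+\sqrt\ell+\sqrt{\ell'}\,\rceil$. The left side counts the empty orbitals up to $m+d$. A state at level $\ell$ has at most $\sqrt{2\ell}$ holes of each spin below $r=0$, so the count is at most $Cd$. On the right, each $A_k$ with $k\le0$ has a coefficient of at least $\sum_{i\le d}q_i=(2d+1)q_d\ge\sqrt d$. Thus $\sum_{k\le0}A_k\le C\sqrt d$.

Counting occupied orbitals gives the same bound for the part of $\mathcal V(1)^\dagger\psi'$ at levels up to $\ell$. The Cauchy--Schwarz inequality in (\ref{null}) then yields
\begin{equation}
|a|^2\le C\sqrt d\;\frac{\langle Q\rangle_\psi+\langle Q\rangle_{\psi'}}{(j^2-\ell)^2}.\label{rule}
\end{equation}
Compact trial states give $e(x)\le x$ for $x\ge\frac14$. For $x_N<\frac14$ the larger dot is the $\nu=2$ droplet. So (\ref{A1}) shows that, for $x\ge1$, both values of $\langle Q\rangle$ are at most $x+1$ and $|\ell-x|\le\sqrt x+1$. It only remains to keep $|j|$ away from $\sqrt\ell$.

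In (C2) we may assume that $x$ is large, since $\Delta(N)\le1$. If $x_N<\frac14$, then $|j|\ge x-\sqrt x-1$. Otherwise (\ref{A1}) and (\ref{A3}) give
\[
|j|\ge\tfrac38\ln N-2\sqrt x-C\ge\tfrac{11}8\sqrt x-C .
\]
In both cases $|j|\ge\frac54\sqrt x$, so $j^2-\ell\ge j^2/3$ and $d\le C|j|$. Equation (\ref{rule}) gives $|a|^2\le Cx|j|^{-7/2}\le Cx^{-3/4}$.

In (C3), one of the two dots is undergoing the flip $s-\frac12\to s+\frac12$. Its detuning satisfies $|b|\le(\frac13-\frac\eta2)s$ if $C_\eta$ is large. By (\ref{A1}) and (\ref{gain}), its level differs from its field variable by at most $s-|b|-\frac13\eta^2s$. The other dot has a compact state at level $s^2$. Using that state as a trial state shows that its level differs from its field variable by at most $|b|+O(\ln N)$. Adding the two bounds and using (\ref{A3}),
\[
|j|\le s-\tfrac13\eta^2s+O(\ln N)\le(1-\tfrac14\eta^2)s .
\]
Since $\ell=s^2+O(s)$ and $d\le Cs$, Eq.~(\ref{rule}) gives $|a|^2\le C_\eta s^{-3/2}$. The error $O(N^{-2/3})$ is negligible here and in (C2), which completes both proofs. Physically, melting forces the added electron into an orbital strictly inside the polarized ring, and such an electron has little overlap with the GS.

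Some limits of these results should be stated. They concern a layer of zero thickness in the lowest Landau level, which corresponds to increasing $\omega_0$ at fixed $N$ and $\gamma$. At fixed $\omega_0$ the next Landau level intervenes above a critical $N$ \cite{wens}. A Zeeman energy up to $N^{-2}$ is absorbed in the error terms, but we make no claim for a fixed one. The statements are asymptotic in $N$, with unoptimized exponents, and cover of order $N^{1/30}$ of the $N/2$ flips. The fractions $\frac13$ and $\frac23$ are lower bounds that we have not proved optimal.

To summarize, the melting and the loss of spectral weight that Ref.~\cite{pal} found for up to five electrons have been established for arbitrarily large Coulomb dots at the start of the $\nu=2\to\nu=1$ transition. The addition spectrum there is given by Eq.~(\ref{A2}), and every flip from the second on passes through melted GS's. The tunneling rate falls to $1/8$ and then to zero at the onset for odd $N$. At later flips it vanishes as a power of the spin over at least two thirds of the field range.

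\end{document}
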